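\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\FF{\mathsf{F}}
\newcommand\GG{\mathsf{G}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
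\DeclareMathOperator\id{id}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Jac{Jac}
\DeclareMathOperator\AJ{AJ}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\coker{coker}

\title{Universal ideal functors in higher dimensions\\ and for irregular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belmans and Krug showed that the universal ideal functor from a complex surface to its Hilbert scheme of points is fully faithful only if the structure sheaf is exceptional. We prove this in every dimension at least two, for every number of points at least two, and in every characteristic. We then take the functor relative to the Albanese variety and determine exactly for which complex surfaces it is fully faithful. Besides $p_g=q=0$ there is one more case: birationally ruled surfaces with at least $q+2$ points. The corresponding condition is necessary in all dimensions. For ruled surfaces we also treat every individual Albanese fibre, and we find a number of semiorthogonal copies which grows linearly in the number of points.
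\end{abstract}

\section{Introduction}
Let $X$ be a smooth projective variety of dimension $d$ and let $X^{[n]}$ be its Hilbert scheme of $n$ points. The ideal sheaf $\cI$ of the universal subscheme defines a Fourier--Mukai functor
\[
  \FF=\Phi_{\cI}\colon\Db(X)\to\Db(X^{[n]}).
\]
Recall that $\cO_X$ is \emph{exceptional} if $\HH^i(X,\cO_X)=0$ for all $i>0$. For complex surfaces and $n\geq2$, Krug and Sosna proved that $\FF$ is then fully faithful \cite[theorem~1.2]{KS}, and Belmans and Krug proved the converse \cite[theorem~A]{BK}. Belmans, Fu and Raedschelders extended the first implication to $n=2$ and all $d\geq 2$ \cite[theorem~A]{BFR}.

We improve on the theorem of Belmans and Krug in two directions. We remove the restrictions on the dimension and the ground field from the converse, and we find the version of the criterion which applies to irregular surfaces.

\paragraph{The converse in all dimensions}
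The remark closing \cite[\S3]{BK} raises the question of necessity in higher dimensions for $n=2$, for $n=3$, and for the truncated ideal functor to the symmetric quotient stack. Our first result has no restriction on $n$, so it includes the cases where $X^{[n]}$ is reducible or non-reduced.

\begin{alphatheorem}\label{thm:A}
Let $X$ be a smooth projective variety of dimension $d\geq2$ over an algebraically closed field $k$ of any characteristic, and let $n\geq2$. For every closed point $x\in X$ and every $i\geq1$ there is an injection
\[
  \HH^i(X,\cO_X)\hookrightarrow\coker\bigl(\Ext^i(k(x),k(x))\to\Ext^i(\FF k(x),\FF k(x))\bigr).
\]
In particular, if $\FF$ is fully faithful, or merely full on the shifts of one skyscraper sheaf, then $\cO_X$ is exceptional. The same holds for the truncated ideal functor $\Db(X)\to\Db([X^n/\mathfrak S_n])$, for all $d\geq1$.
\end{alphatheorem}

The proof in \cite{BK} rests on formulae for extensions of tautological objects, which come from the derived McKay correspondence for surfaces. We instead restrict to one explicit family of subschemes.

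\paragraph{Irregular surfaces}
For the remaining results we work over $\CC$. Let $a\colon X\to A$ be the Albanese morphism, let $q=\dim A$, and let $\sigma\colon X^{[n]}\to A$ be the sum map. For vector bundles on curves one fixes the determinant to obtain fully faithful functors. The analogue here is to restrict to a fibre $K$ of $\sigma$, or to work relatively over $A$. This gives functors
\begin{align*}
  \FF_K&\colon\Db(X)\to\Db(K), & \cE&\mapsto\FF(\cE)|_K,\\
  \GG&\colon\Db(X\times A)\to\Db(X^{[n]}), & \cE&\mapsto\pr_{2*}\bigl((\id\times\sigma)^*\cE\otimes\cI\bigr).
\end{align*}
Both are equal to $\FF$ when $q=0$. For abelian surfaces and $n\geq3$ they are $\PP$-functors, by Meachan \cite{Me} and Krug--Meachan \cite{KM} respectively.

\begin{alphatheorem}\label{thm:B}
Let $S$ be a smooth projective surface and let $n\geq2$. The following are equivalent:
\begin{enumerate}
  \item $\GG\colon\Db(S\times A)\to\Db(S^{[n]})$ is fully faithful;
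  \item $\FF_K$ is fully faithful for the general non-empty fibre $K$ of $\sigma$;
  \item either $p_g=q=0$, or $S$ has Kodaira dimension $-\infty$ and $n\geq q+2$.
\end{enumerate}
\end{alphatheorem}

For $q=0$ this is the criterion of \cite{KS,BK}, so the new content is the irregular case. The closest earlier result known to us is the fully faithfulness of the analogous functor $\Db(E\times E)\to\Db([E^n/\mathfrak S_n])$ for an elliptic curve $E$ and $n\geq3$ \cite{KM}.

The surfaces appearing in theorem~\ref{thm:B} are exactly those which satisfy the following condition:
\begin{equation}\label{eq:star}
  C=a(X)\text{ is a point or a smooth curve, and }\cO_C\xrightarrow{\sim}\mathbf{R}a_*\cO_X.\tag{$*$}
\end{equation}
In this form the converse again holds in every dimension.

\begin{alphatheorem}\label{thm:C}
Let $d\geq2$ and $n\geq2$. If $\GG\colon\Db(X\times A)\to\Db(X^{[n]})$ is fully faithful, then $X$ satisfies \eqref{eq:star} and $n\geq q+2$.
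\end{alphatheorem}

\paragraph{Linear systems}
Let $f\colon S\to C$ be a \emph{ruling}, by which we mean a morphism onto a smooth curve with general fibre $\PP^1$. It induces $\pi\colon S^{[n]}\to C^{(n)}$, and the fibres of $\sigma$ are the preimages of the complete linear systems on $C$. We can decide fully faithfulness for each of them, and even for incomplete linear systems.

\begin{alphatheorem}\label{thm:D}
Let $f\colon S\to C$ be a ruling and $n\geq 2$. Let $\Lambda\cong\PP^r$ be a linear system of degree $n$ on $C$, possibly with base points, and let $K=\pi^{-1}(\Lambda)$. Then $\FF_K$ is fully faithful if and only if $r\geq2$.
\end{alphatheorem}

\paragraph{Multiple copies}
The number of copies of $\Db(S)$ given by \cite[theorem~C]{BK} is bounded independently of $n$. A ruling gives linear growth. Fix $c\in C$ and let $H$ be the line bundle $\cO(c+C^{(n-1)})$ on $C^{(n)}$. We use the same letter for its pullbacks.

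\begin{alphatheorem}\label{thm:E}
Let $f\colon S\to C$ be a ruling over a curve of genus $q\geq0$. For $n\geq q+2$ there is a semiorthogonal decomposition
\[
  \Db(S^{[n]})=\bigl\langle\mathcal D,\ \mathcal D\otimes H,\ \ldots,\ \mathcal D\otimes H^{n-q-2},\ \mathcal B\bigr\rangle,
\]
where $\mathcal D\cong\Db(S\times\Jac C)$ is the image of $\GG$ and $\mathcal B$ is the complement. In the situation of theorem~\ref{thm:D}, the subcategories $\FF_K(\Db(S))\otimes H^j$ for $j=0,\ldots,r-2$ are semiorthogonal.
\end{alphatheorem}

\paragraph{What is not proved}
One would like to know whether the necessary conditions of theorems~\ref{thm:A} and~\ref{thm:C} are sufficient for all $d$ and $n$. For $d\geq3$ and $n\geq3$ this paper neither proves nor disproves that.

\section{Preliminaries}
We work over $\CC$, except in section~\ref{sec:converse}. From now on all functors between derived categories are implicitly derived. We write $Z_m\subset X\times X^{[m]}$ for the universal subscheme and $\cI_m$ for its ideal sheaf, so $\cI=\cI_n$. It is a perfect complex, because it is flat over $X^{[m]}$ and $X$ is smooth. For any morphism $g\colon K\to X^{[n]}$ we put $\FF_K=g^*\circ\FF$. This is the Fourier--Mukai functor along the ideal sheaf of the induced family $Z_K\subset X\times K$.

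\subsection{The Albanese morphism}
We normalise $a$ so that $0\in a(X)$. The sum map $\sigma_m\colon X^{[m]}\to A$ is the composition of the Hilbert--Chow morphism with the map $\overline\sigma_m\colon X^{(m)}\to A$ induced by $a$. If $a(X)$ is a curve $C$, then $C$ is smooth of genus $q$, the fibres of $a$ are connected, and $A=\Jac C$; see \cite[\S9]{Ue}.

\begin{lemma}\label{lem:sym}
For $P\in\Pic^0(A)$, the graded symmetric power $\Sym^m\HH^\bullet(X,a^*P)$ embeds into $\HH^\bullet(X^{[m]},\sigma_m^*P)$. They are equal if $d=2$.
\end{lemma}

\begin{proof}
The pullback of $\overline\sigma_m^*P$ to $X^m$ is $(a^*P)^{\boxtimes m}$ with its natural linearisation. Hence $\HH^\bullet(X^{(m)},\overline\sigma_m^*P)=\Sym^m\HH^\bullet(X,a^*P)$. Choose a resolution of the closure in $X^{[m]}$ of the locus of reduced subschemes. Since $X^{(m)}$ has rational singularities, pullback to this resolution is bijective on cohomology, and it factors through $X^{[m]}$. For $d=2$ we can take $X^{[m]}$ itself \cite{Fo}.
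\end{proof}

We will use the following case of \cite[theorem~7.1]{Ko}.

\begin{theorem}[Koll\'ar]\label{thm:kollar}
Let $h\colon Y\to T$ be a surjective morphism of smooth projective varieties whose general fibre $Y_t$ satisfies $\HH^\bullet(Y_t,\cO_{Y_t})=\CC$. Then $\cO_T\to h_*\cO_Y$ is an isomorphism.
\end{theorem}

\subsection{Composition with the right adjoint}
Given a morphism $h\colon X^{[n]}\to T$ to a smooth projective variety, we define
\begin{equation}\label{eq:R}
  \cR_h=(\id\times\id\times h)_*\bigl(\pr_{13}^*\cI\otimes\pr_{23}^*\cI^\vee\bigr)\otimes\pr_2^*\omega_X[d]\in\Db(X\times X\times T).
\end{equation}

\begin{lemma}\label{lem:kernel}\leavevmode
\begin{enumerate}
  \item $\GG$ is fully faithful if and only if $\cR_\sigma\cong\cO_{\Delta\times A}$.
  \item Suppose that $h$ is flat over a neighbourhood of a closed subvariety $\Lambda\subset T$. Let $K=h^{-1}(\Lambda)$ and $M\in\Pic\Lambda$, and put $\cR_{\Lambda,M}=\pr_{12*}(\cR_h|_{X\times X\times\Lambda}\otimes M)$. Then
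  \[
    \Hom^\bullet(\FF_K\cE',\FF_K\cE\otimes h^*M)\cong\Hom^\bullet(\cE',\Phi_{\cR_{\Lambda,M}}\cE),
  \]
  and $\FF_K$ is fully faithful if and only if $\cR_{\Lambda,\cO}\cong\cO_\Delta$.
  \item If $\GG$ is fully faithful, then $\sigma$ is surjective and $\FF_K$ is fully faithful for its general fibre $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ is smooth and $\cI$ is perfect, $\GG$ has the right adjoint
\[
  \GG^{\mathrm R}=(\id\times\sigma)_*(\pr_2^*(-)\otimes\cI^\vee)\otimes\omega_X[d],
\]
whatever the singularities of $X^{[n]}$ are. Flat base change and the projection formula give
\begin{equation}\label{eq:monad}
  \GG^{\mathrm R}\GG(\cE)\cong\pr_{23*}(\pr_{13}^*\cE\otimes\cR_\sigma).
\end{equation}
Thus the kernel of $\GG^{\mathrm R}\GG$ is the direct image of $\cR_\sigma$ under the closed immersion $X\times X\times A\to(X\times A)^2$. By uniqueness of the kernel of the identity \cite[theorem~5.14]{Hu}, we have $\GG^{\mathrm R}\GG\cong\id$ if and only if $\cR_\sigma\cong\cO_{\Delta\times A}$. Any such isomorphism forces the unit of the adjunction to be invertible. Indeed, it transports the monad structure to the identity functor, so the unit has a one-sided inverse in the commutative ring $\operatorname{End}(\id)$. This proves (1).

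In the same way, $\FF_K^{\mathrm R}(\FF_K(-)\otimes h^*M)$ has kernel $\cR_{\Lambda,M}$, where flatness of $h$ is used for the base change to $\Lambda$. This gives (2). For (3), note that $\cR_\sigma$ is supported over the image of $\sigma$, and combine (1) and (2) with generic flatness.
\end{proof}

\begin{lemma}\label{lem:dominant}
If $K\subset X^{[n]}$ is closed and $\FF_K$ is fully faithful, then $Z_K\to X$ is surjective.
\end{lemma}

\begin{proof}
Otherwise infinitely many points $x$ lie outside the image, and $\FF_Kk(x)\cong\cO_K$ for all of them.
\end{proof}

\subsection{Nested Hilbert schemes}
Let $S$ be a surface and $m\geq1$. The nested Hilbert scheme $N=S^{[m-1,m]}$ is smooth and irreducible of dimension $2m$ \cite{Ch,ES}. Let $\rho\colon N\to S$ send a pair $\zeta\subset\xi$ to the point where the two differ, and let $\Gamma\subset S\times N$ be its graph. There is a line bundle $L$ on $N$ with an exact sequence
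\begin{equation}\label{eq:nested}
  0\to\cI_m\to\cI_{m-1}\to\cO_\Gamma\otimes L\to0
\end{equation}
on $S\times N$, where we suppress pullbacks. Put
\[
  \gamma=(\rho,\zeta)\colon N\to S\times S^{[m-1]},\qquad\phi=(\rho,\xi)\colon N\to S\times S^{[m]}.
\]
The next lemma is well known; compare \cite[\S3]{Ad}.

\begin{lemma}\label{lem:nested}
We have $\gamma_*\cO_N\cong\gamma_*L^{-1}\cong\cO$, $\phi_*\cO_N\cong\cO_{Z_m}$, and $\cO_{Z_m}^\vee\cong\phi_*(L^{-1}\otimes\rho^*\omega_S^{-1})[-2]$.
\end{lemma}

\begin{proof}
Each universal ideal sheaf has a locally free resolution $0\to W\to V\to\cI_j\to0$, with ranks $w$ and $w+1$ and with $\det V\cong\det W$. The morphism $\gamma$ identifies $N$ with $\PP(\cI_{m-1})\subset\PP(V)$, the zero locus of a section of $W^\vee(1)$, and $L$ with $\cO(1)$. The section is regular because $\dim N=2m$. Adjunction gives $\omega_\gamma=L^{-1}$. As $\gamma$ is a birational morphism of smooth varieties, the first two isomorphisms follow.

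Likewise $\phi$ identifies $N$ with $\PP(\mathcal{E}xt^2(\cO_{Z_m},\cO))\subset\PP(W^\vee)$, the zero locus of a regular section of $V(1)$. Dualising $\cO_\Gamma\otimes L\hookrightarrow\cO_{Z_m}$ shows that now $\cO(1)=L^{-1}\otimes\rho^*\omega_S^{-1}$, and adjunction gives $\omega_\phi=\cO(1)$. In the Koszul resolution of $\cO_N$, the term $\bigwedge^jV^\vee(-j)[j]$ has direct image zero for $0<j<w$, and direct image in degree $w-1-j<0$ for $j\geq w$. So $\phi_*\cO_N$ is a sheaf and a quotient of $\cO$. It equals $\cO_{Z_m}$ because $N$ and its image $Z_m$ are reduced. The last isomorphism follows by Grothendieck duality.
\end{proof}

\section{A converse in arbitrary dimension}\label{sec:converse}
This section contains the proof of theorem~\ref{thm:A}, over any algebraically closed field $k$. Restricting to small families of subschemes is also the method of Krug and Rennemo \cite{KR}, who use it to construct left inverses.

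Fix $x\in X$. Let $B$ be a smooth variety and put $\cP=k(x)\boxtimes\cO_B$. Consider a class
\[
  \delta\in\Ext^i_{X\times B}(\cP,\cP)=\bigoplus_j\Ext^j(k(x),k(x))\otimes\HH^{i-j}(B,\cO_B),
\]
and let $\delta_0\in\HH^i(B,\cO_B)$ be its component with $j=0$. For $\cK\in\Db(X\times B)$ we write $\cK_x=\pr_{B*}(\cK\otimes\cP)=\Phi_{\cK}(k(x))$. Then $\delta$ induces morphisms $\delta_{\cK}\colon\cK_x\to\cK_x[i]$, natural in $\cK$.

\begin{lemma}\label{lem:key}
Let $\cK\to\cO_{X\times B}\xrightarrow{e}\cC\to\cK[1]$ be an exact triangle, and let $s\colon M\to\cO_B$ be a morphism from a line bundle. Suppose there are morphisms
\[
  k(x)\boxtimes M\xrightarrow{u}\cC\xrightarrow{v}\cP
\]
such that $vu=\id\boxtimes s$ and $ve$ is the restriction map. If $\delta_{\cK}=0$, then $\delta_0\circ s=0$ in $\Ext^i(M,\cO_B)$.
\end{lemma}

\begin{proof}
As $\delta_{\cK}=0$, the composition of $\delta_{\cC}$ with $\cC_x[i]\to\cK_x[i+1]$ vanishes. So $\delta_{\cC}$ factors through $e_x[i]$. It follows that
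\[
  \delta_{\cP}\circ(vu)_x=v_x[i]\circ\delta_{\cC}\circ u_x
\]
factors through $(ve)_x[i]$.

Let $\Omega=\Gamma(X,k(x)\otimes k(x))\in\Db(k)$, with the derived tensor product. We have $\cP_x=\Omega\otimes\cO_B$ and $(vu)_x=\id_\Omega\otimes s$. The morphism $(ve)_x$ is induced by a morphism $k\to\Omega$ in $\Db(k)$.

The space $\HH^{-1}(\Omega)$ is the cotangent space at $x$, so it is non-zero. Choose $\iota\colon k[1]\to\Omega$ and $p\colon\Omega\to k[1]$ with $p\iota=\id$. Since $\Hom_{\Db(k)}(k,k[1])=0$, we have $(p\otimes\id)\circ(ve)_x=0$. Hence
\begin{equation}\label{eq:vanish}
  (p\otimes\id)[i]\circ\delta_{\cP}\circ(\iota\otimes s)=0.
\end{equation}
A component of $\delta$ with $j>0$ contributes to \eqref{eq:vanish} through a morphism $k[1]\to k[1+j]$ in $\Db(k)$, which is zero. What remains is $\pm(\delta_0\circ s)[1]$.
\end{proof}

Now choose distinct points $x_1=x,x_2,\ldots,x_{n-1}$. Let $b\colon B\to X$ be their blowup, with exceptional divisors $E_1,\ldots,E_{n-1}$. Let $Z_B\subset X\times B$ be the scheme-theoretic union of the graph $\Gamma_b$ and the sections $\{x_j\}\times B$. The ideal of $\Gamma_b$ restricts to $\cO_B(-E_j)$ on the $j$th section, so we have an exact sequence
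\begin{equation}\label{eq:family}
  0\to\bigoplus_jk(x_j)\boxtimes\cO_B(-E_j)\to\cO_{Z_B}\to\cO_{\Gamma_b}\to0.
\end{equation}
Thus $Z_B$ is flat of degree $n$ over $B$ and defines a morphism $g\colon B\to X^{[n]}$. We identify $\HH^\bullet(B,\cO_B)$ with $\HH^\bullet(X,\cO_X)$ by pullback.

\begin{lemma}\label{lem:blowup}
Let $d\geq2$. If $\delta$ acts as zero on $\FF_Bk(x)$, then $\delta_0=0$.
\end{lemma}

\begin{proof}
Apply lemma~\ref{lem:key} with $\cC=\cO_{Z_B}$ and $M=\cO_B(-E_1)$. Here $u$ comes from \eqref{eq:family} and $v$ is restriction to $\{x\}\times B$. We find that $\delta_0$ vanishes in $\HH^i(B,\cO_B(E_1))$. But $\cO_{E_1}(E_1)=\cO_{\PP^{d-1}}(-1)$ has no cohomology, as $d\geq2$. So $\HH^i(B,\cO_B)\to\HH^i(B,\cO_B(E_1))$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}]
For $\alpha\in\HH^i(X,\cO_X)$ with $i\geq1$, let $\alpha^{[n]}\in\HH^i(X^{[n]},\cO)$ be obtained by pulling back to $Z_n$ and taking the trace along the finite flat morphism $Z_n\to X^{[n]}$. The trace commutes with base change. The $\cO_B$-algebra $\cO_{Z_B}$ is a subalgebra of $\cO_B^{\oplus n}$ of full rank, so its trace is the sum over the $n$ sections. All sections but one are constant, and therefore
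\begin{equation}\label{eq:trace}
  g^*\alpha^{[n]}=\alpha.
\end{equation}
We send $\alpha$ to the class of $\alpha^{[n]}\cdot\id_{\FF k(x)}$ in the cokernel. Suppose that this morphism equals $\FF(\beta)$ for some $\beta\in\Ext^i(k(x),k(x))$. Then $\delta=\id\boxtimes\alpha-\beta\boxtimes\id$ acts as zero on $\FF_Bk(x)$. Lemma~\ref{lem:blowup} gives $\alpha=\delta_0=0$.

The kernel of the truncated ideal functor \cite[\S5]{KS} is the complex $\cO_{X\times X^n}\to\bigoplus_j\cO_{D_j}$, where $D_j$ is the graph of the $j$th projection. Define $\alpha^{[n]}$ using the trace along $[X^n/\mathfrak S_{n-1}]\to[X^n/\mathfrak S_n]$. Take $B=X$ and $g(y)=(y,x_1,\ldots,x_{n-1})$. Then \eqref{eq:trace} holds again, and lemma~\ref{lem:key} applies with $\cC=\cO_\Delta\oplus\bigoplus_jk(x_j)\boxtimes\cO_X$ and $s=\id_{\cO_X}$. We conclude as before.
\end{proof}

\begin{remark}
The proof only uses that $g$ factors through the target. So it also applies to the reduced Hilbert scheme and to the smoothable component. The hypothesis $d\geq2$ cannot be dropped. For an elliptic curve $E$, the functor $\FF$ is an autoequivalence followed by pullback along the projective bundle $E^{(n)}\to E$ and a line bundle twist, so it is fully faithful.
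\end{remark}

\section{Fully faithful functors for ruled surfaces}\label{sec:ruled}
Here we prove theorem~\ref{thm:D} and the implication $(3)\Rightarrow(1)$ of theorem~\ref{thm:B}. We follow the strategy of Addington for K3 surfaces \cite[\S3]{Ad}, carried out over a base.

For a surface $S$ we consider morphisms $h_m\colon S^{[m]}\to T_m$ and $\tau_m\colon S\times T_{m-1}\to S\times T_m$ of one of two kinds:
\begin{itemize}
  \item $T_m=A$, $h_m=\sigma_m$, and $\tau_m(x,t)=(x,t+a(x))$;
  \item for a ruling $f\colon S\to C$, the induced morphism $h_m=\pi_m$ to $T_m=C^{(m)}$, and $\tau_m(x,D)=(x,D+f(x))$.
\end{itemize}
In both cases
\begin{equation}\label{eq:compatible}
  (\id\times h_m)\circ\phi=\tau_m\circ(\id\times h_{m-1})\circ\gamma.
\end{equation}
Put $\cA_m=h_{m*}\cO$ and $\cJ_m=(\id\times h_m)_*\cI_m$. Push forward the triangle $\cI_m\to\cO\to\cO_{Z_m}$, and use lemma~\ref{lem:nested} and \eqref{eq:compatible}. We get an exact triangle
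\begin{equation}\label{eq:J}
  \cJ_m\to\cO_S\boxtimes\cA_m\to\tau_{m*}(\cO_S\boxtimes\cA_{m-1}),
\end{equation}
whose second arrow is compatible with the unit maps from $\cO_{S\times T_m}$.

\begin{proposition}\label{prop:triangles}
Let $n\geq2$. On $S\times S\times T_n$ define
\begin{align*}
  \cP_1&=\pr_{13}^*\cJ_n\otimes\pr_2^*\omega_S[2],\\
  \cP_2&=(\id\times\tau_n)_*\pr_{13}^*\cJ_{n-1},\\
  \cT&=(\Delta\times\id)_*\tau_{n*}(\cO_S\boxtimes\cA_{n-1}).
\end{align*}
There is an object $\cQ$ with exact triangles
\[
  \cP_1\to\cR_{h_n}\to\cQ\qquad\text{and}\qquad\cP_2\to\cT\to\cQ.
\]
\end{proposition}

\begin{proof}
Inserting the triangle $\cO\to\cI^\vee\to\cO_{Z_n}^\vee[1]$ into \eqref{eq:R} gives the first triangle, with
\[
  \cQ=(\id\times\id\times h_n)_*\bigl(\pr_{13}^*\cI_n\otimes\pr_{23}^*\cO_{Z_n}^\vee\bigr)\otimes\pr_2^*\omega_S[3].
\]
Let $\psi\colon S\times S^{[n-1,n]}\to S\times S\times T_n$ be the product of $\id_S$ and the morphism \eqref{eq:compatible}. By lemma~\ref{lem:nested} and the projection formula, $\cQ\cong\psi_*(\cI_n\otimes L^{-1})[1]$. Hence \eqref{eq:nested} yields a triangle
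\[
  \psi_*(\cI_{n-1}\otimes L^{-1})\to\psi_*\cO_\Gamma\to\cQ.
\]
We compute the first two terms with the right-hand side of \eqref{eq:compatible}. The first is $\cP_2$ because $\gamma_*L^{-1}\cong\cO$, and the second is $\cT$ because $\gamma_*\cO\cong\cO$.
\end{proof}

\begin{lemma}\label{lem:ruling}
Let $f\colon S\to C$ be a ruling over a curve of genus $q$. Then $\pi_m$ is flat and $\pi_{m*}\cO\cong\cO$. If $m\geq q$, then $\sigma_{m*}\cO\cong\cO_A$.
\end{lemma}

\begin{proof}
The subschemes in a fibre of $\pi_m$ are supported on a fixed curve in $S$. Punctual subschemes of length $j$ at a fixed point form a family of dimension $j-1$ \cite{Br}. So the locus in the fibre with $l$ support points has dimension at most $l+(m-l)=m$. As source and target are smooth, $\pi_m$ is flat.

The general fibre of $\pi_m$ is $(\PP^1)^m$. For $m\geq q$ the Abel--Jacobi map $\AJ\colon C^{(m)}\to\Jac C=A$ is surjective with general fibre $\PP^{m-q}$, and $\sigma_m=\AJ\circ\pi_m$. Now apply theorem~\ref{thm:kollar} to both maps.
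\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in theorem~\ref{thm:B}]
Take $h_m=\sigma_m$. We have $\cA_m\cong\cO_A$ for $m=n-2,n-1,n$. This follows from lemma~\ref{lem:sym} if $p_g=q=0$. Otherwise the Albanese morphism is a ruling, and it follows from lemma~\ref{lem:ruling}. The $\tau_m$ are automorphisms, so \eqref{eq:J} gives $\cJ_n=\cJ_{n-1}=0$. Proposition~\ref{prop:triangles} now shows that $\cR_\sigma\cong\cT\cong\cO_{\Delta\times A}$, and lemma~\ref{lem:kernel} applies.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:D}]
Take $h_m=\pi_m$, so that $\cA_m\cong\cO$ for all $m$. Let $D_m\subset S\times C^{(m)}$ be the pullback of the universal divisor. Then $\tau_m$ is a closed immersion with image $D_m$, so $\cJ_m\cong\cO(-D_m)$ by \eqref{eq:J}.

On $S\times S\times C^{(n)}$ put $D'=\pr_{13}^*D_n$ and $D''=\pr_{23}^*D_n$, and let $\Theta$ be the pullback of the diagonal of $C\times C$. The pullback of $D'$ along $\id\times\tau_n$ is $\pr_{13}^*D_{n-1}+\Theta$. Therefore
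\begin{equation}\label{eq:terms}
\begin{aligned}
  \cP_1&\cong\cO(-D')\otimes\pr_2^*\omega_S[2],\\
  \cP_2&\cong\operatorname{cone}\bigl(\cO(\Theta-D'-D'')\to\cO(\Theta-D')\bigr),\\
  \cT&\cong(\Delta\times\id)_*\operatorname{cone}\bigl(\cO(-D_n)\to\cO\bigr).
\end{aligned}
\end{equation}
The restriction of $\cO(D_n)$ to $S\times\Lambda$ is the box product of a line bundle on $S$ with $\cO_\Lambda(1)$. We restrict \eqref{eq:terms} to $S\times S\times\Lambda$ and push forward to $S\times S$.

If $r\geq2$, then $\cO_\Lambda(-1)$ and $\cO_\Lambda(-2)$ have no cohomology. So $\cP_1$ and $\cP_2$ contribute nothing, and $\cT$ contributes $\cO_\Delta$. Hence $\cR_{\Lambda,\cO}\cong\cO_\Delta$, and $\FF_K$ is fully faithful by lemma~\ref{lem:kernel}.

If $r=1$, then $\cP_1$ contributes nothing, while $\cP_2$ contributes a shifted line bundle. So $\cR_{\Lambda,\cO}$ is not supported on the diagonal, and $\FF_K$ is not fully faithful. If $r=0$, then $Z_K$ maps to finitely many fibres of $f$, and we use lemma~\ref{lem:dominant}.
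\end{proof}

\begin{remark}
We have $\FF=\GG\circ\pr_S^*$. So for a ruling and $n\geq q+2$,
\[
  \Hom^\bullet(\FF\cE',\FF\cE)\cong\Hom^\bullet(\cE',\cE)\otimes\HH^\bullet(A,\cO_A).
\]
For these surfaces the failure found in \cite[theorem~A]{BK} is thus entirely due to the Albanese variety.
\end{remark}

\section{A converse for the relative functor}
Here we finish the proof of theorem~\ref{thm:B} and prove theorem~\ref{thm:C}. We start with a way to recognise condition \eqref{eq:star}.

\begin{lemma}\label{lem:recognise}
Suppose that $\HH^i(X,\cO_X)=0$ for $i\geq2$, and that $\HH^{\mathrm{even}}(X,a^*P)=0$ for all non-trivial $P\in\Pic^0(A)$. Then $X$ satisfies \eqref{eq:star}.
\end{lemma}

\begin{proof}
This is clear for $q=0$, so let $q\geq1$. There are no non-zero $2$-forms on $X$, so $C=a(X)$ is a curve. It is smooth of genus $q$, and $a$ has connected fibres. Thus $\HH^\bullet(C,P)\to\HH^\bullet(X,a^*P)$ is injective for all $P\in\Pic^0(A)$.

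This map is bijective for trivial $P$. For non-trivial $P$ both sides have dimension $q-1$, since $\chi(a^*P)=\chi(\cO_X)=1-q$ and there is no even cohomology. So the cone of $\cO_C\to a_*\cO_X$ on $A$ has zero Fourier--Mukai transform, and it vanishes by \cite[theorem~2.2]{Mu}.
\end{proof}

\begin{lemma}\label{lem:bound}
Suppose that $\FF_K$ is fully faithful for the general non-empty fibre $K$ of $\sigma$. Then $\sigma_{n-1}$ is surjective. If $X$ satisfies \eqref{eq:star}, then $n\geq q+2$.
\end{lemma}

\begin{proof}
Let $A_m$ be the image of $\sigma_m$. By lemma~\ref{lem:dominant} we have $t-a(X)\subset A_{n-1}$ for general $t\in A_n$. As $0\in a(X)$, this gives $A_n=A_{n-1}$. Hence $A_m=A_{n-1}$ for all $m\geq n$, and $A_{n-1}=A$ because $a(X)$ generates $A$.

For the second claim we may assume $q\geq1$. The first claim gives $n\geq q+1$. Suppose that $n=q+1$. Then $K$ is the preimage of a general complete pencil $\Lambda\subset C^{(n)}$. Divisors with a point of multiplicity at least $3$ form a family of dimension at most $q-1$, so $\Lambda$ contains none of them. Hence $K$ lies in the smooth open subset of $X^{[n]}$ where all local lengths are at most $2$. By generic smoothness, $K$ is smooth of pure dimension $n(d-1)+1$.

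The fibres of $K\to\Lambda$ have dimension at most $n(d-1)$, so every component of $K$ dominates $\Lambda$. The general fibre is a product of general fibres of $a$, and these have exceptional structure sheaf. So $K$ is connected, and $\chi(\cO_K)=1$ by theorem~\ref{thm:kollar}.

For general $x\in X$, let $K_x\subset K$ be the fibre of $Z_K\to X$ over $x$. It lies over the unique member of $\Lambda$ through $a(x)$, which is reduced, and it is a product of $n-1$ general fibres of $a$. Near $K_x$ the morphism $Z_K\to K$ is \'etale and $Z_K\to X$ is smooth. So $K_x$ has trivial normal bundle of rank $d$, and $\FF_Kk(x)$ is its ideal sheaf. For general $x$ and $y$ we have $K_x\cap K_y=\emptyset$. Therefore
\[
  \chi(\FF_Kk(y),\FF_Kk(x))=\chi(\cO_K)-\chi(\cO_{K_x})-(-1)^d\chi(\cO_{K_y})=-(-1)^d\neq0.
\]
This contradicts fully faithfulness.
\end{proof}

\begin{lemma}\label{lem:length}
Let $S$ be a surface, and suppose that $\FF_K$ is fully faithful for the general non-empty fibre $K$ of $\sigma$. Then $\sigma_{n-1*}\cO\cong\cO_A$.
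\end{lemma}

\begin{proof}
By lemma~\ref{lem:bound}, $\sigma_{n-1}$ and $\sigma_n$ are surjective. Let $K'$ be the general fibre of $\sigma_{n-1}$. By theorem~\ref{thm:kollar} it suffices to show that $\dim\HH^\bullet(K',\cO)=1$.

Let $R$ be the local ring of $S\times S$ at the generic point of the diagonal. It is regular of dimension $2$. For $Q\in\Db(R)$, let $\ell(Q)$ be the sum, over all $i$, of the lengths of the kernel and the cokernel of $\HH^i(Q)\to\HH^i(Q)^{**}$.

Suppose that $P\xrightarrow{u}T\to Q$ is an exact triangle, where $P$ has free cohomology and $T$ has cohomology of finite length. We claim that $\ell(Q)$ is the total length of $\HH^\bullet(T)$. Indeed, there are exact sequences
\[
  0\to\coker\HH^i(u)\to\HH^i(Q)\to\ker\HH^{i+1}(u)\to0.
\]
The left term is the torsion of $\HH^i(Q)$. The right term has finite colength in the free module $\HH^{i+1}(P)$, which is therefore its double dual. This colength is the length of the image of $\HH^{i+1}(u)$. Summing over $i$ proves the claim.

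Now take $h_m=\sigma_m$ in proposition~\ref{prop:triangles}. Restrict both triangles to $S\times S\times\{t\}$ for general $t\in A$, and localise to $R$. Up to a twist and a shift, $\cP_1$ becomes a pullback from the first factor. The object $\cP_2$ becomes the pullback of $\cJ_{n-1}$ along $(x,y)\mapsto(x,t-a(y))$. For general $t$, this map sends the generic point of the diagonal into the open set where $\cJ_{n-1}$ has locally free cohomology. So both $\cP_1$ and $\cP_2$ have free cohomology over $R$.

The object $\cT$ becomes the direct image under $\Delta$ of the pullback of $\cA_{n-1}$ along $x\mapsto t-a(x)$. So its total length is $\dim\HH^\bullet(K',\cO)$. By lemma~\ref{lem:kernel}, $\cR_\sigma$ becomes $\cO_\Delta$, which has length $1$. Applying the claim to the two triangles gives $\dim\HH^\bullet(K',\cO)=\ell(\cQ)=1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:B}]
We proved $(3)\Rightarrow(1)$ in section~\ref{sec:ruled}, and $(1)\Rightarrow(2)$ is part of lemma~\ref{lem:kernel}. Assume (2). By lemma~\ref{lem:bound} it is enough to show \eqref{eq:star}. Lemmas~\ref{lem:sym} and~\ref{lem:length} give
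\[
  \Sym^{n-1}\HH^\bullet(S,a^*P)\cong\HH^\bullet(A,P)\qquad\text{for all }P\in\Pic^0(A).
\]
Let $n\geq3$. For trivial $P$, the degree $2$ part reads $p_g+\binom q2=\binom q2$, so $p_g=0$. For non-trivial $P$ the right-hand side vanishes, so $\HH^{\mathrm{even}}(S,a^*P)=0$. Thus lemma~\ref{lem:recognise} applies.

Let $n=2$. Then $a_*\cO_S\cong\cO_A$, which is \eqref{eq:star} unless $q=2$. In that case $a$ is birational, and the general fibre $K$ of $\sigma$ is a smooth surface birational to a Kummer surface. So $K$ has no singular cohomology in odd degrees. A fully faithful Fourier--Mukai functor induces a parity-preserving injection on cohomology \cite[\S5.2]{Hu}. This is impossible, as $\HH^1(S,\mathbb Q)\neq0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:C}]
For $d=2$ this is contained in theorem~\ref{thm:B}, so let $d\geq3$. By lemmas~\ref{lem:kernel} and~\ref{lem:bound} it suffices to check the hypotheses of lemma~\ref{lem:recognise}. Fix $x\in X$ and note that $\GG(k(x)\boxtimes P)\cong\FF k(x)\otimes\sigma^*P$.

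The complex $\FF k(x)$ is perfect of rank $1$. So the trace exhibits $\HH^\bullet(X^{[n]},\sigma^*P)$ as a direct summand of
\[
  \Hom^\bullet(\FF k(x),\FF k(x)\otimes\sigma^*P)\cong\Hom^\bullet(k(x),k(x))\otimes\HH^\bullet(A,P).
\]
This vanishes for non-trivial $P\in\Pic^0(A)$, and then $\HH^{\mathrm{even}}(X,a^*P)=0$ by lemma~\ref{lem:sym}.

Now let $\alpha\in\HH^i(X,\cO_X)$ with $i\geq2$. We use the notation of section~\ref{sec:converse}. By fullness, $\alpha^{[n]}\cdot\id_{\FF k(x)}=\GG(\epsilon)$ for a self-extension $\epsilon$ of $k(x)\boxtimes\cO_A$. Let $\epsilon_0\in\HH^i(A,\cO_A)=\bigwedge^i\HH^1(X,\cO_X)$ be its component with $j=0$. Up to a translation we have $\sigma\circ g=a\circ b$. Lemma~\ref{lem:blowup}, applied to $\id\boxtimes\alpha-(\id\times\sigma g)^*\epsilon$, gives $\alpha=a^*\epsilon_0$. So $\HH^\bullet(X,\cO_X)$ is generated in degree $1$, and we only need to show that $\alpha=0$ when $i=2$.

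Let $U\subset X^n$ be the open set of tuples of distinct points different from $x$. Then $\FF_Uk(x)\cong\cO_U$, and any class $\delta$ acts on it through $\delta_0$. Hence
\begin{equation}\label{eq:kunneth}
  \sum_j\pr_j^*\alpha=\Bigl(\sum_ja\circ\pr_j\Bigr)^*\epsilon_0
\end{equation}
in $\HH^2(U,\cO_U)$. The complement of $U$ has codimension $d\geq3$, so \eqref{eq:kunneth} holds in $\HH^2(X^n,\cO)$. Consider the K\"unneth component of type $(1,1,0,\ldots,0)$. It is zero on the left. On the right it is the image of $\epsilon_0$ under the injection $\bigwedge^2\HH^1(X,\cO_X)\to\HH^1(X,\cO_X)^{\otimes2}$. Thus $\epsilon_0=0$, and so $\alpha=0$.
\end{proof}

\section{Multiple copies for ruled surfaces}
Theorem~\ref{thm:E} follows by twisting the description \eqref{eq:terms}.

\begin{lemma}\label{lem:AJ}
On $C^{(m)}$ we have $\AJ_*H^{-e}=0$ for $1\leq e\leq m-q$.
\end{lemma}

\begin{proof}
The line bundle $H$ restricts to $H$ on the divisor $c+C^{(m-1)}$, so there are exact sequences
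\[
  0\to H^{-e}\to H^{1-e}\to H^{1-e}|_{C^{(m-1)}}\to0.
\]
For $e=1$ the last two terms both have direct image $\cO_A$, by theorem~\ref{thm:kollar}, and the map between them is the identity. For $e>1$ both have direct image zero by induction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:E}]
The functor $\GG$ is fully faithful by theorem~\ref{thm:B}, and its image is admissible. As in \eqref{eq:monad}, the functor $\GG^{\mathrm R}(\GG(-)\otimes H^{-e})$ is given by the object
\begin{equation}\label{eq:twisted}
  (\id\times\id\times\AJ)_*(\cR_\pi\otimes H^{-e}).
\end{equation}
We must show that it vanishes for $1\leq e\leq n-q-2$. By the universal property of the Poincar\'e bundle normalised at $c$, the line bundle $\cO(D_n)\otimes H^{-1}$ is pulled back from $S\times\Jac C$. So by proposition~\ref{prop:triangles} and \eqref{eq:terms}, $\cR_\pi\otimes H^{-e}$ is an iterated extension of pullbacks from $S\times S\times\Jac C$, twisted by $H^{-e}$, $H^{-e-1}$ and $H^{-e-2}$. Hence \eqref{eq:twisted} vanishes by lemma~\ref{lem:AJ}.

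For a linear system $\Lambda\cong\PP^r$ we have $H|_\Lambda=\cO_\Lambda(1)$. The same three twists have no cohomology on $\Lambda$ when $1\leq e\leq r-2$. So $\cR_{\Lambda,H^{-e}}=0$ in this range, and lemma~\ref{lem:kernel} gives the second statement.
\end{proof}

\end{document}
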